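\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Non-equilibrium stochastic dynamics of infinite particle systems in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite system of Brownian particles in $\R^d$, possibly carrying spins, is studied. The particles interact via a smooth, exponentially decaying pair potential of positive type, or a small perturbation of one. Global existence and pathwise uniqueness are proved in every dimension, at every temperature, and for every initial configuration whose density grows subpolynomially. For these potentials this removes the restriction $d\le4$ from Fritz's construction of 1987. The main tool is a pathwise local entropy inequality, which shows that the noise makes the stress in dense regions isotropic.
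\end{abstract}

\section{Introduction}

A basic problem of non-equilibrium statistical mechanics is to construct the time evolution of infinitely many interacting particles from an explicitly given initial state. For diffusing particles, this means solving the system of stochastic differential equations
\begin{equation}\label{sde}
d\xi_i(t)=-\sum_j\nabla\Phi(\xi_i(t)-\xi_j(t))\,dt+\sqrt2\,dW_i(t).
\end{equation}
Here $\Phi$ is a pair potential, the $W_i$ are independent Wiener processes, and $\xi_i=(x_i,\sigma_i)$ consists of a position $x_i\in\R^d$ and, possibly, a spin $\sigma_i$. The coefficients are not Lipschitz in any fixed Banach space, because the number of neighbours of a particle is unbounded.

If the positions are frozen, the growth of this number is part of the data. Daletskii \cite{Dal} constructed the spin dynamics in that case by extending the Ovsyannikov method to stochastic equations. Global solutions and dissipative drifts were treated in \cite{ChD1,ChD2}. In \cite{DF} the positions follow an autonomous birth-and-death process, for which a density bound is available beforehand. In (\ref{sde}), by contrast, the density is created by the interaction itself, and one has to show that it does not explode.

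In equilibrium, the invariance of a Gibbs measure settles this question in any dimension, see \cite{Lang,AKR,OT}. The resulting solutions start from an unspecified set of full measure. Out of equilibrium, the fundamental result is due to Fritz \cite{Fritz}. He solved (\ref{sde}) for smooth superstable potentials of finite range and all configurations with logarithmic energy fluctuations, provided that $d\le4$. Later work based on his construction, such as \cite{FRZ}, inherits this restriction. To our knowledge, it has not been removed for any non-trivial class of smooth superstable potentials.

The number four comes from the local energy method \cite{DoF,Fritz}. At density $M$, energy diffuses over a distance $R=\sqrt M$ in unit time. A ball of that radius initially holds energy of order $R^d$, while $M$ particles in a unit cube have energy of order $M^2$. This gives $M^2\lesssim M^{d/2}$, which says nothing if $d>4$.

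The aim of this paper is to solve (\ref{sde}) in all dimensions for potentials of positive type and their small perturbations. This class contains the Gaussian core model, potentials with attractive parts, and continuum XY magnets in which positions and spins drive each other. We show that the energy available in a ball of radius $R$ cannot focus into a unit cube. There are three steps.

First, a particle diffusing in a \emph{deterministic} field $b$ of size $M$ cannot accumulate more than $O(\log M)$ of $\int\dv b\,dt$ along its path, because its entropy is bounded. The actual force field is random and depends on the particle. However, it can be approximated by a member of a finite family of deterministic fields, and the information needed to name that member is negligible. This gives a pathwise local entropy inequality (Theorem \ref{th-entropy}), which is the main new ingredient. Second, for a potential of positive type, the entropy production controls the anisotropic part of the stress. Third, an isotropic stress can be tested against an almost Newtonian potential, and this bounds the time integral of the squared density at any given point.

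Several ideas are borrowed. Entropy dissipation is used in a similar way in nonlocal approximations of the porous medium equation \cite{LM,BE}. Testing the time-integrated pressure against a Green function belongs to the theory of that equation \cite{AC,BCP}, and virial identities for Brownian particles appear in \cite{Var}. Union bounds weighted by description length are standard in statistics \cite{BC}. Once the density is bounded, the infinite volume limit is taken by an iteration of the type used in \cite{LLL,Dal}.

Our theorem does not contain that of Fritz, who needs less smoothness and no sign condition on the Fourier transform. The case of a general superstable potential in dimension $d\ge5$ is not settled here.

\section{Setting}

Fix $d\ge1$ and a flat torus $\T$ of dimension $k\ge0$. The case $k=0$ describes particles without spin. Set $G=\R^d\times\T$ and write its points as $\xi=(x,\sigma)$. The operators $\nabla$, $\dv$ and $\Delta$ act on all $d+k$ variables. Functions of $x$ are regarded as functions on $G$, and paths in $G$ are lifted to $\R^{d+k}$ when subtracted. Matrices carry the Hilbert--Schmidt norm. Throughout,
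\[
\delta:=(d+5)^{-2}.
\]

\begin{condition}\label{c-reg}
The function $\Phi\in C^\infty(G)$ is real and even, and $|\partial^\alpha\Phi(x,\sigma)|\le C_\alpha e^{-2|x|}$ for every multi-index $\alpha$.
\end{condition}

Any other exponential rate reduces to this one by rescaling space and time.

For $y\in\Z^d$ let $Q_y=(y+[0,1)^d)\times\T$. For a finite positive measure $\nu$ on $G$ put $\|\nu\|^2=\sum_y\nu(Q_y)^2$. Define its energy, entropy production and stress by
\begin{gather*}
E(\nu)=\iint\Phi(\xi-\xi')\,\nu(d\xi)\nu(d\xi'),\qquad
D(\nu)=-\iint\Delta\Phi(\xi-\xi')\,\nu(d\xi)\nu(d\xi'),\\
S(\nu)=-\iint(x-x')\otimes\nabla_x\Phi(\xi-\xi')\,\nu(d\xi)\nu(d\xi').
\end{gather*}
Each of them is bounded in modulus by $C\|\nu\|^2$.

\begin{definition}
A potential satisfying Condition \ref{c-reg} is admissible if there are $c,\Lambda>0$ such that, for all $\nu$,
\begin{equation}\label{adm}
E(\nu)\ge c\|\nu\|^2,\qquad |S(\nu)-E(\nu)I|\le\frac{\delta}{2d}\,E(\nu)+\Lambda D(\nu).
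\end{equation}
\end{definition}

If $\Phi$ is admissible, so is $\beta\Phi$ for every $\beta>0$. Thus the temperature is arbitrary. The next lemma is proved in Section \ref{s-aux}.

\begin{lemma}\label{l-pos}
Let $\Phi_0$ satisfy Condition \ref{c-reg}. Assume that it is of positive type, that is, $\widehat\Phi_0\ge0$, and that $\int_G\Phi_0>0$. Then $\Phi_0$ is admissible. Moreover, there is $\varepsilon_0>0$ such that $\Phi_0+V$ is admissible for every $V$ satisfying Condition \ref{c-reg} and
\[
|V|+|\nabla V|+|\nabla^2V|\le\varepsilon_0e^{-2|x|}.
\]
\end{lemma}

\begin{example}
{\rm For $k=0$, the lemma covers the Gaussian core potential $U(x)=e^{-|x|^2}$. It also covers all $U=K*K$ with $K\in C_c^\infty(\R^d)$ real and even and $\int K\neq0$. These need not be radial or non-negative. For $\T=\R/2\pi\Z$ and any such $U$, consider
\[
\Phi(x,\sigma)=\beta\,\big(U(x)-J(x)\cos\sigma\big),\qquad J\in C_c^\infty(\R^d)\ \text{even}.
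\]
This potential is admissible for all $\beta>0$ if $\widehat J\le0$, or if $J$ is sufficiently small compared with $U$. The second case includes ferromagnetic couplings.}
\end{example}

A configuration is a countable family $\gamma=(\xi_i)$ of points of $G$. We measure its density by
\[
n_\gamma(x)=\sum_ie^{-|x-x_i|},\qquad m_\gamma(r)=\sup_{|x|\le r}n_\gamma(x).
\]
Let $\Gamma$ be the set of configurations for which $m_\gamma$ is finite and $m_\gamma(r)=O(r^\varepsilon)$ as $r\to\infty$, for every $\varepsilon>0$. It contains all configurations whose occupation numbers grow at most like a power of $\log|x|$. In particular, it has full measure for Poisson processes of bounded intensity and for the superstable Gibbs states of \cite{Ruelle}.

For a family of paths $\xi(t)=(\xi_i(t))$ we write $n_t=n_{\xi(t)}$ and
\[
\rho_t=\sum_i\delta_{\xi_i(t)},\qquad v_t(\xi)=-\sum_j\nabla\Phi(\xi-\xi_j(t)).
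\]
Since $\nabla\Phi(0)=0$, it makes no difference whether $j=i$ is included in (\ref{sde}).

\begin{definition}
A solution of (\ref{sde}) is a family of continuous paths such that
\[
\xi_i(t)=\xi_i(0)+\int_0^tv_s(\xi_i(s))\,ds+\sqrt2\,W_i(t)
\]
for all $i$ and $t$. It is tempered if $\sup_{t\le T}m_{\xi(t)}(r)$ is finite and is $O(r^\varepsilon)$ for all $T,\varepsilon>0$.
\end{definition}

\section{Main results}

From now on, $d\ge1$ is arbitrary and $\Phi$ is admissible.

\begin{theorem}[Existence and uniqueness]\label{th-main}
Let $\gamma\in\Gamma$. For almost every realization of $(W_i)$, system (\ref{sde}) has exactly one tempered solution on $[0,\infty)$ with $\xi(0)=\gamma$. This solution is adapted to $(W_i)$ and defines a Markov process in $\Gamma$. Each of its paths is the locally uniform limit, as $q\to\infty$, of the corresponding paths of the finite systems formed by the particles with $|x_i(0)|\le2^q$. For every $T$, almost surely,
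\begin{equation}\label{growth}
\sup_{t\le T}m_{\xi(t)}(r)\le C_d\big(m_\gamma(16r)+\log^2r\big)^{1/\delta}\quad\text{for all large }r.
\end{equation}
\end{theorem}

By (\ref{growth}), the class of configurations with polylogarithmic density growth is preserved as well. Theorem \ref{th-main} will be derived in Section \ref{s-inf} from the following estimate for finite systems.

\begin{theorem}[Density bound]\label{th-dens}
For every $T>0$ there are $M_0,c>0$, depending only on $\Phi$ and $T$, with the following property. If $M\ge M_0$ and a system of $N<\infty$ particles starts from a configuration with $\sup_xn_0(x)\le M^\delta$, then
\[
\PP\Big(\sup_{t\le T}\sup_xn_t(x)\ge M\Big)\le N\exp(-cM^\delta).
\]
\end{theorem}

The volume enters only through the prefactor $N$. Thus a system of bounded initial density has, with high probability, density at most a power of $\log N$ up to time $T$.

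\section{Proof of the density bound}\label{s-dens}

In this section $C,c>0$ depend only on $\Phi$ and $T$, and $M$ is large. Set
\[
L=M^\delta,\qquad R=M^{1/2},\qquad \tau=T\wedge\inf\{t:\ \sup_xn_t(x)\ge M\}.
\]
Thus $n_0\le L$, and $n_t\le M$ for $t\le\tau$.

\subsection{Preliminary estimates}

Condition \ref{c-reg} implies $|\partial^\alpha v_t(\xi)|\le C_\alpha n_t(x)$. We call a function $f>0$ on $\R^d$ a \emph{weight} if $f(x)\le e^{|x-x'|/2}f(x')$ for all $x,x'$, and set
\[
P_t(f)=\sum_if(x_i(t))\,n_t(x_i(t)).
\]
Group the particles by cubes and use $2ab\le a^2+b^2$. Together with $n_t(x_i(t))\ge1$, this gives, for every weight $f$ and every $A>0$,
\begin{gather}
P_t(f)\asymp\sum_yf(y)\rho_t(Q_y)^2,\qquad\rho_t(f)\le P_t(f),\label{P1}\\
A\rho_t(f)\le L^{-1}P_t(f)+CLA^2\int f\,dx.\label{P2}
\end{gather}
We shall use the exponential inequality for a continuous local martingale with $Z_0=0$:
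\begin{equation}\label{mart}
\PP\big(\exists t:\ Z_t>\tfrac a2\langle Z\rangle_t+\lambda/a\big)\le e^{-\lambda},\qquad a,\lambda>0.
\end{equation}

Let $h=M^{-1}L^{-2}$. Let $\Omega_0$ be the event that
\[
|W_i(t)-W_i(lh)|\le(hL)^{1/2}=(ML)^{-1/2}
\]
for all $i$, all integers $0\le l\le T/h$ and all $t\in[lh,(l+1)h]$. Then $\PP(\Omega_0^c)\le CNh^{-1}e^{-cL}$. Since $(L/h)^{1/2}=M^{1/2}L^{3/2}\le M$, on $\Omega_0$ we have
\begin{equation}\label{speed}
|\xi_i(t)-\xi_i(s)|\le CM|t-s|+C(ML)^{-1/2},\qquad s,t\le\tau.
\end{equation}

The first lemma is a form of the classical local energy estimate.

\begin{lemma}\label{l-energy}
Let $F(x)=e^{-|x|/R}$. With probability at least $1-e^{-L}$,
\[
\sup_{t\le\tau}P_t(F)\le CL^2R^d.
\]
\end{lemma}

\pf Put $f(x)=\exp(-\sqrt{1+|x|^2}/2R)$ and $\mathcal E_t=E(f\rho_t)$. By (\ref{adm}) and (\ref{P1}), $\mathcal E_t\asymp P_t(F)$. Write $f_i,n_i,v_i$ for the values of $f,n_t,v_t$ at the $i$-th particle. We have $|\nabla f|\le f/R$, $|\nabla^2f|\le Cf$ and $|f_j-f_i|\le R^{-1}f_ie^{|x_i-x_j|/2}$. Hence the derivatives of $\mathcal E$ in $\xi_i$ satisfy
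\[
\nabla_i\mathcal E=-2f_i^2v_i+O(R^{-1}f_i^2n_i),\qquad|\Delta_i\mathcal E|\le Cf_i^2n_i.
\]
For $t\le\tau$ we have $n_i\le R^2$. It\^o's formula therefore gives
\[
d\mathcal E_t\le\Big(-\sum_if_i^2|v_i|^2+C\mathcal E_t\Big)dt+dZ_t,\qquad
d\langle Z\rangle_t\le C\Big(\sum_if_i^2|v_i|^2+\mathcal E_t\Big)dt.
\]
Apply (\ref{mart}) with $\lambda=L$ and a small constant $a$. Outside an event of probability $e^{-L}$, we obtain $\mathcal E_t\le\mathcal E_0+CL+C\int_0^t\mathcal E_s\,ds$ for $t\le\tau$. Since $\mathcal E_0\le CL^2R^d$, Gronwall's lemma completes the proof.\eop

\subsection{The local entropy inequality}

Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\chi\ge0$ and $\sum_{y\in\Z^d}\chi(x-y)^2=1$. For $z\in L\Z^d$ put
\[
\chi_z(x)=\chi((x-z)/L),\qquad\omega_z(x)=e^{-|x-z|/L}.
\]

\begin{theorem}\label{th-entropy}
For each $z\in L\Z^d$, on $\Omega_0$ and outside an event of probability at most $e^{-L}$,
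\begin{equation}\label{entropy}
\int_0^\tau D(\chi_z\rho_t)\,dt\le CL^{-1/2}\int_0^\tau P_t(\omega_z)\,dt+CL^d\cdot ML^{-2d-2}.
\end{equation}
\end{theorem}

The trivial bound is $D(\chi_z\rho_t)\le CP_t(\omega_z)$, so the point is the small factor $L^{-1/2}$. The proof uses the following substitute for the entropy of one particle in a deterministic field. It is constructed in Section \ref{s-aux}.

\begin{lemma}\label{l-g}
Let $b(t,\xi)$, $t\in[0,T]$, be a vector field on $G$ which is smooth in $\xi$, $4L$-periodic in each coordinate of $x$, and piecewise constant in $t$. Assume that $|b|+|\nabla b|\le CM$. Then there is a continuous function $g$ on $[0,T]\times G$, smooth between the jump times of $b$, such that
\begin{equation}\label{g}
0\le g\le C\log M,\qquad\partial_tg+\Delta g+b\cdot\nabla g+|\nabla g|^2\le-\dv b.
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{th-entropy}.} Write $\varphi=\chi_z^2$ and $\omega=\omega_z$.

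\textbf{Step 1. A finite family of fields.} Let $K_y=(y+[-1,1]^d)\times\T$. Let $Y$ be the set of $y\in\Z^d$ for which $K_y$ meets the support of $\varphi$, so that $|Y|\le CL^d$. Fix an integer $k'\ge1+(d+k)/\delta$.

We use the Kolmogorov--Tikhomirov entropy bound \cite{KT}, applied to a function and its first derivatives. It states that the ball of radius $A\ge1$ in $C^{k'}(K_0)$ can be covered by $\exp(CA^{(d+k)/(k'-1)})$ sets of $C^1$-diameter at most $1$. Take $A=C_0M$, with a constant $C_0$ to be fixed in Step 3. We obtain a set $\mathcal N$ of smooth vector fields in this ball, with $|\mathcal N|\le e^{CL}$, such that every smooth field in the ball is within $C^1$-distance $1$ of $\mathcal N$. We identify fields on $K_y$ and $K_0$ by translation.

Let $s_l=lM^{-3}$ for integers $0\le l\le TM^3$. A \emph{code} is an array $(b_{y,l})$ of elements of $\mathcal N$, indexed by $y\in Y$ and $l$. It defines the field
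\[
b(t,\xi)=\sum_{y\in Y}\chi(x-y)^2\,b_{y,l}(\xi),\qquad s_l\le t<s_{l+1}.
\]
This field is supported in $(z+[-L-2,L+2]^d)\times\T$, and we extend it $4L$-periodically. Lemma \ref{l-g} applies to it.

Let $J(b)$ be the number of pairs $(y,l)$ such that $l=0$ or $b_{y,l}\ne b_{y,l-1}$. A code is determined by these pairs and its values at them. Hence the number of codes with $J(b)=j$ is at most
\[
\big(|Y|(TM^3+1)|\mathcal N|\big)^j\le e^{C_1Lj}.
\]
With $\lambda_b=L+(C_1L+1)J(b)$ it follows that $\sum_be^{-\lambda_b}\le e^{-L}$.

\textbf{Step 2. An inequality valid for all codes.} Fix a code and the corresponding function $g$. By (\ref{g}), the drift of $\varphi(x_i)g(t,\xi_i)$ is at most the value at $\xi_i$ of
\begin{multline*}
\varphi\big(-\dv b-|\nabla g|^2+(v-b)\cdot\nabla g\big)+2\nabla\varphi\cdot\nabla g+g(\Delta\varphi+v\cdot\nabla\varphi)\\
\le-\varphi\dv b-\tfrac12\varphi|\nabla g|^2+\varphi|v-b|^2+16|\nabla\chi_z|^2+g\big(|\Delta\varphi|+|v||\nabla\varphi|\big).
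\end{multline*}
The martingale part $Z^b$ of $\sum_i\varphi(x_i)g(t,\xi_i)$ satisfies
\[
d\langle Z^b\rangle_t\le4\rho_t\big(\varphi|\nabla g|^2+g^2|\nabla\varphi|^2\big)dt.
\]
Apply (\ref{mart}) with $a=1/4$ and $\lambda=\lambda_b$. Outside an event of probability $e^{-L}$, we have $Z^b_t\le\frac18\langle Z^b\rangle_t+4\lambda_b$ for all codes and all $t$. The terms containing $\varphi|\nabla g|^2$ then cancel.

Since $\log M=\delta^{-1}\log L$, all terms containing derivatives of $\chi_z$ or $\varphi$ are bounded at the particles by $CL^{-1/2}\omega n_t$. The sum $\sum_i\varphi g$ is at most $CL^{d+1}\log M$ at time $0$ and is non-negative at time $\tau$. Therefore, simultaneously for all codes,
\begin{multline}\label{allcodes}
\int_0^\tau\rho_t(\varphi\dv v_t)\,dt\le CL^{d+2}+CL^{-1/2}\int_0^\tau P_t(\omega)\,dt+CLJ(b)\\
+\int_0^\tau\rho_t\Big(\varphi\big(|v_t-b|^2+|\dv(v_t-b)|\big)\Big)dt.
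\end{multline}
We may now choose $b$ depending on the whole trajectory.

\textbf{Step 3. Choice of the code.} We work on $\Omega_0$, with $t\le\tau$. Let $\tilde W_j$ be the piecewise linear interpolation of $W_j$ with mesh $h$, and put
\[
\tilde\xi_j=\xi_j-\sqrt2(W_j-\tilde W_j),\qquad\tilde v_t(\xi)=-\sum_j\nabla\Phi(\xi-\tilde\xi_j(t)).
\]
Then $|\tilde\xi_j-\xi_j|\le C(ML)^{-1/2}$ and $|d\tilde\xi_j/dt|\le C(n_t(x_j)+M^{1/2}L^{3/2})$. Consequently $\|\tilde v_t\|_{C^{k'}(K_y)}\le C_0M$ for a suitable constant $C_0$, and
\begin{gather}
|v_t-\tilde v_t|+|\nabla(v_t-\tilde v_t)|\le C(ML)^{-1/2}n_t,\label{vv}\\
\|\partial_t\tilde v_t\|_{C^1(K_y)}\le C\sum_je^{-|y-x_j|}\big(n_t(x_j)+M^{1/2}L^{3/2}\big)\le CM^2.\label{dtv}
\end{gather}

Set $\Theta=L^{d+4}$. For each $y\in Y$, choose $b_{y,0}\in\mathcal N$ within distance $1$ of $\tilde v_0$ in $C^1(K_y)$. At each later time $s_l\le\tau$, keep the previous element unless its distance from $\tilde v_{s_l}$ exceeds $\Theta$. In that case, replace it by an element within distance $1$ of $\tilde v_{s_l}$. Make no replacements after $\tau$.

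By (\ref{dtv}), $\tilde v$ changes by at most $C/M$ between neighbouring times $s_l$. Thus $|\tilde v_t-b|+|\nabla(\tilde v_t-b)|\le C\Theta$ on the support of $\varphi$. Using (\ref{vv}) and $n_t\le M$, we obtain on that support
\[
|v_t-b|^2+|\dv(v_t-b)|\le C\Theta^2+CL^{-1}n_t.
\]
By (\ref{P2}), the last term of (\ref{allcodes}) is therefore at most
\[
CL^{-1}\int_0^\tau P_t(\omega)\,dt+CL^d\cdot L^{4d+17}.
\]

Between two consecutive choices at the same $y$, the field $\tilde v$ moves by at least $\Theta/2$ in $C^1(K_y)$. Also $\sum_{y\in Y}e^{-|y-x|}\le C\omega(x)$. Hence (\ref{dtv}) and (\ref{P2}) give
\begin{align*}
LJ(b)&\le CL^{d+1}+C\frac L\Theta\int_0^\tau\big(P_t(\omega)+M^{1/2}L^{3/2}\rho_t(\omega)\big)dt\\
&\le CL^{d+1}+CL^{-1}\int_0^\tau P_t(\omega)\,dt+CL^d\cdot ML^{-2d-2}.
\end{align*}
Since $(d+5)^2\ge6d+19$, we have $L^{4d+17}\le ML^{-2d-2}$. Thus the left-hand side of (\ref{allcodes}) is bounded by the right-hand side of (\ref{entropy}).

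Finally,
\[
\rho_t(\varphi\dv v_t)=-\sum_{i,j}\chi_z(x_i)^2\Delta\Phi(\xi_i-\xi_j).
\]
Replacing one factor $\chi_z(x_i)$ by $\chi_z(x_j)$ turns this into $D(\chi_z\rho_t)$, with an error of at most $CL^{-1}P_t(\omega)$.\eop

\subsection{The virial estimate}

Set $p=d-\delta$ and $\ell=RL^{-d-2}$, so that $L^2\le\ell\le R$. Define
\[
w(x)=(L^4+|x|^2)^{-p/2},\qquad\bar w(x)=w(x)e^{-|x|/\ell}.
\]
Then $|\nabla\log\bar w|\le CL^{-2}$, so $\bar w$ is a weight, and $\int\bar w\,dx\le C\ell^\delta$.

\begin{lemma}\label{l-vir}
On $\Omega_0$ and outside an event of probability at most $CM^de^{-L}$,
\[
\int_0^\tau P_t(\bar w)\,dt\le CML^{-2d-3/2}.
\]
\end{lemma}

\pf Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define a radial function $\psi\ge0$, vanishing for $|x|\ge2\ell$, by
\[
\nabla\psi(x)=-x\,w(x)\zeta(|x|/\ell).
\]
Direct differentiation gives
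\begin{equation}\label{psi1}
|\nabla\psi|^2\le C\ell^2\bar w,\qquad|\nabla^2\psi|\le C\bar w,\qquad|\nabla^3\psi|\le CL^{-2}\bar w.
\end{equation}
For $|x|\le\ell$ we have $\nabla^2\psi=w\big(p\,x\otimes x/(L^4+|x|^2)-I\big)$. Hence
\begin{equation}\label{psi2}
\Delta\psi\le-\delta w,\qquad|\nabla^2\psi|\le d\,w\qquad(|x|\le\ell).
\end{equation}
For $|x|>\ell$ we shall only use (\ref{psi1}) and $\bar w\le\ell^{-p}F$. Since $n_0\le L$,
\[
\rho_0(\psi)\le CL\int_0^{2\ell}s(L^4+s^2)^{-p/2}(1+s)^d\,ds\le CL\ell^{2+\delta}.
\]

By It\^o's formula,
\begin{equation}\label{ito}
0\le\rho_\tau(\psi)=\rho_0(\psi)+\int_0^\tau\big(\rho_t(\nabla\psi\cdot v_t)+\rho_t(\Delta\psi)\big)dt+Z_\tau.
\end{equation}
Here $\rho_t(\Delta\psi)\le C\ell^{-p}P_t(F)$ and $d\langle Z\rangle_t\le C\ell^2P_t(\bar w)\,dt$. Apply (\ref{mart}) with $a=(L\ell^2)^{-1}$ and $\lambda=L$. Outside an event of probability $e^{-L}$,
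\[
Z_\tau\le CL^{-1}\int_0^\tau P_t(\bar w)\,dt+L^2\ell^2.
\]

It remains to estimate the force term. Since $\nabla_x\Phi$ is odd,
\[
2\rho_t(\nabla\psi\cdot v_t)=-\sum_{i,j}\big(\nabla\psi(x_i)-\nabla\psi(x_j)\big)\cdot\nabla_x\Phi(\xi_i-\xi_j).
\]
Replace the difference by $\nabla^2\psi(x_i)(x_i-x_j)$. By (\ref{psi1}), the error is at most $CL^{-2}P_t(\bar w)$. Next insert $1=\sum_z\chi_z(x_i)^2$. Replace $\nabla^2\psi(x_i)$ by $\nabla^2\psi(z)$, and one factor $\chi_z(x_i)$ by $\chi_z(x_j)$. Each replacement costs at most $CL^{-1}P_t(\bar w)$. Writing $E_z,D_z,S_z$ for the values of $E,D,S$ at $\chi_z\rho_t$, we obtain
\[
2\rho_t(\nabla\psi\cdot v_t)\le\sum_{z\in L\Z^d}\nabla^2\psi(z):S_z+CL^{-1}P_t(\bar w),
\]
where the colon denotes the scalar product of matrices.

For $|z|\le\ell$, (\ref{adm}) and (\ref{psi2}) give
\[
\nabla^2\psi(z):S_z\le\Delta\psi(z)E_z+d\,w(z)|S_z-E_zI|\le-\tfrac\delta2w(z)E_z+d\Lambda\,w(z)D_z.
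\]
For $|z|>\ell$ we have $|\nabla^2\psi(z):S_z|\le C\bar w(z)E_z$.

The supports of the $\chi_z$ have bounded overlap, and $\bar w$ and $F$ vary by a bounded factor on each of them. So (\ref{adm}) and (\ref{P1}) imply $\sum_z\bar w(z)E_z\asymp P_t(\bar w)$ and $\sum_zF(z)E_z\asymp P_t(F)$. Therefore, for large $M$,
\begin{equation}\label{force}
\rho_t(\nabla\psi\cdot v_t)\le-cP_t(\bar w)+C\ell^{-p}P_t(F)+\frac{d\Lambda}2\sum_{|z|\le\ell}w(z)D_z.
\end{equation}

Apply Theorem \ref{th-entropy} to the at most $CM^d$ points $z$ with $|z|\le\ell$. Observe that
\[
\sum_{|z|\le\ell}w(z)\omega_z\le C\bar w,\qquad L^d\sum_{|z|\le\ell}w(z)\le C\ell^\delta.
\]
Together with Lemma \ref{l-energy}, inequalities (\ref{ito}) and (\ref{force}) now yield
\[
(c-CL^{-1/2})\int_0^\tau P_t(\bar w)\,dt\le C\big(L\ell^{2+\delta}+L^2\ell^2+\ell^{-p}L^2R^d+\ell^\delta ML^{-2d-2}\big).
\]
We have $L^2\ell^2=ML^{-2d-2}$. Also $\ell^{-p}L^2R^d=\ell^\delta L^{d(d+2)+2}\le\ell^\delta ML^{-2d-2}$, because $(d+2)^2\le(d+5)^2$. So the right-hand side is at most $C\ell^\delta ML^{-2d-2}$. Since $\ell^\delta\le L^{1/2}$, the lemma follows.\eop

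\noindent\textbf{Proof of Theorem \ref{th-dens}.} Suppose that $\Omega_0$ occurs and that the density reaches $M$ by time $T$. Then $\rho_\tau(Q_y)\ge c_0M$ for some $y\in\Z^d$. By (\ref{speed}), $y$ is within distance $CM$ of an initial position. Thus $y$ belongs to a deterministic set of at most $CNM^d$ points.

Fix such a point and translate it to the origin. By (\ref{speed}), there is $c_1>0$ such that the particles found in $Q_0$ at time $\tau$ stay within distance $1$ of $Q_0$ during $[\tau-c_1/M,\tau]\cap[0,\tau]$. Since $n_0\le L$, this forces $\tau>c_1/M$. Near the origin $\bar w\ge cL^{-2d}$, so
\[
\int_0^\tau P_t(\bar w)\,dt\ge\frac{c_1}M\cdot cM^2L^{-2d}\ge cML^{-2d}.
\]
For large $M$ this is incompatible with the bound of Lemma \ref{l-vir}. Hence the probability in question is at most
\[
CNh^{-1}e^{-cL}+CNM^{2d}e^{-L}.
\]
For $M\ge M_0$ this is at most $Ne^{-cL}$, with a smaller $c$.\eop

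\section{Stochastic dynamics of the infinite system}\label{s-inf}

We now prove Theorem \ref{th-main}. Fix $\gamma\in\Gamma$ and $T>0$. We need the following deterministic statement, which is proved in Section \ref{s-aux}.

\begin{lemma}\label{l-loc}
There are $r_0,C$, depending only on $\Phi$ and $T$, such that the following holds for $r\ge r_0$. Let $\xi$ and $\xi'$ be solutions on $[0,T]$, driven by the same paths $W_i$. Suppose that they start from two subfamilies of $\gamma$, each containing all particles with $|x_i(0)|\le r$. Assume that, for all $t\le T$, $x$ and $i$,
\begin{equation}\label{hyp}
n_t(x),\ n'_t(x)\le r^{1/4}(1+|x|/r),\qquad|W_i(t)|\le r^{1/4}(1+|x_i(0)|/r).
\end{equation}
Then, for $t\le T$,
\begin{align}
|\xi_i(t)-\xi_i(0)|&\le Cr^{1/4}(1+|x_i(0)|/r)&&\text{for all }i,\label{disp}\\
|\xi_i(t)-\xi'_i(t)|&\le e^{-\sqrt r/4}&&\text{if }|x_i(0)|\le r/2.\label{close}
\end{align}
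\end{lemma}

The number of particles of $\gamma$ in a ball grows polynomially with its radius. By the Borel--Cantelli lemma, $\sup_{t\le T}|W_i(t)|=O((1+|x_i(0)|)^{1/5})$ almost surely. Thus the condition on $W_i$ in (\ref{hyp}) almost surely holds for all large $r$.

\subsection{Existence of the dynamics}

Let $r_q=2^q$, and let $\xi^q$ be the finite system formed by the particles with $|x_i(0)|\le r_q$. Its initial density is at most $m_\gamma(r_q)$ everywhere, because projecting $x$ onto the ball $\{|x|\le r_q\}$ does not increase its distance to any of these particles. Set
\[
M_q=(m_\gamma(r_q)+q^2)^{1/\delta}.
\]
Then $M_q=O(r_q^\varepsilon)$ for every $\varepsilon>0$. By Theorem \ref{th-dens}, the density $n^q$ of $\xi^q$ reaches $M_q$ by time $T$ with probability at most $C2^{q(d+1)}e^{-cq^2}$. Hence, almost surely, $n^q_t\le M_q$ for all $t\le T$ and all large $q$.

Lemma \ref{l-loc} now applies to $\xi^q$ and $\xi^{q+1}$ with $r=r_q$, for all large $q$. By (\ref{close}), $\xi_i^q$ converges uniformly on $[0,T]$ to an adapted continuous path $\xi_i$. Moreover, for large $q$,
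\begin{equation}\label{one}
|\xi_i^l(t)-\xi_i^q(t)|\le1\qquad\text{if }l\ge q\text{ and }|x_i(0)|\le r_q/2.
\end{equation}

Take a particle with $|x_i(0)|$ large, and let $q$ be minimal with $|x_i(0)|\le r_q/2$. This particle belongs only to systems with $l\ge q-1$. Use (\ref{disp}) for $l=q-1,q$ and (\ref{one}) for $l>q$. We find that in each of these systems it moves by at most $C|x_i(0)|^{1/4}\le|x_i(0)|/4$.

Consequently, for large $q$, $l\ge q$, $|x|\le r_q/8$ and $t\le T$,
\[
n_t^l(x)\le eM_q+\sum_{|x_i(0)|>r_q/2}e^{-|x_i(0)|/2}\le eM_q+1.
\]
The same summable majorant for distant particles allows us to pass to the limit in the drift by dominated convergence. So $\xi$ is a solution. Choosing $q$ with $8r\le r_q<16r$ gives (\ref{growth}). Since $T\in\mathbb N$ is arbitrary, $\xi$ is a tempered solution on $[0,\infty)$.

\subsection{The uniqueness}

Any two tempered solutions starting from $\gamma$ satisfy (\ref{hyp}) for all large $r$. Letting $r\to\infty$ in (\ref{close}) shows that they coincide.

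The solution is a measurable function of $\gamma$ and $(W_i)$, being a limit of finite systems. For fixed $s$, the process $\xi(s+\cdot)$ is a tempered solution starting from $\xi(s)\in\Gamma$. It is driven by the increments of $(W_i)$ after time $s$, which are independent of the past. Uniqueness therefore gives the Markov property. The proof of Theorem \ref{th-main} is complete.\eop

\subsection{Real-valued spins on moving particles}

The quenched spin dynamics of \cite{Dal} can now be carried along by the interacting particles. Let $\phi,\Psi:\R^d\times\R^2\to\R$ be measurable and vanish when the first argument lies outside a bounded set. Assume that they are Lipschitz in the last two arguments, uniformly in the first, and that $\phi(\cdot,0,0)$ and $\Psi(\cdot,0,0)$ are bounded. Let $B_i$ be independent real Wiener processes, independent of $(W_i)$. With $x_i=x_i(t)$ given by Theorem \ref{th-main}, consider
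\begin{equation}\label{spin}
d\theta_i=\sum_j\phi(x_i-x_j,\theta_i,\theta_j)\,dt+\sum_j\Psi(x_i-x_j,\theta_i,\theta_j)\,dB_i.
\end{equation}

\begin{corollary}
Let the initial spins be deterministic, with $|\theta_i(0)|\le\exp(C\sqrt{1+|x_i(0)|})$. For almost every trajectory of the particles, (\ref{spin}) has a unique global strong solution such that, for each $T$ and some $C_T$,
\[
\mathbb E_B\sup_{t\le T}|\theta_i(t)|^2\le\exp\big(C_T\sqrt{1+|x_i(0)|}\big)\quad\text{for all }i.
\]
\end{corollary}

\pf Fix the trajectory and $T$, and let $r$ be large. By temperedness and (\ref{disp}), a particle with $|x_i(0)|\le r$ has at most $r^{1/8}$ neighbours at any time $t\le T$. All of them satisfy $|x_j(0)|\le r+\sqrt r$. For the Picard iterates $\theta^q$ put
\[
a_q(r,t)=\max_{|x_i(0)|\le r}\mathbb E_B\sup_{s\le t}|\theta_i^{q+1}(s)-\theta_i^q(s)|^2.
\]
Doob's inequality gives $a_q(r,t)\le Cr^{1/4}\int_0^ta_{q-1}(r+\sqrt r,s)\,ds$. After $q$ iterations the radius is at most $(\sqrt r+q)^2$. Hence
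\[
a_q(r,T)\le\frac{(CT)^q(\sqrt r+q)^{q/2}}{q!}\,e^{C(\sqrt r+q)}\le\frac{e^{C'(\sqrt r+q)}}{\sqrt{q!}}.
\]
Thus the iterates converge to a solution with the stated bound. The same iteration, applied to the difference of two such solutions, gives uniqueness.\eop

\section{Proofs of auxiliary results}\label{s-aux}

\subsection{Proof of Lemma \ref{l-pos}}

Write $E_0,D_0,S_0$ for the forms associated with $\Phi_0$. Let $(\eta,\mu)$ be the Fourier variables dual to $(x,\sigma)$.

\textbf{Step 1.} The function $\widehat\Phi_0(\cdot,0)$ is bounded below by a positive constant on some ball around the origin. Choose a Schwartz function $u\ge0$ on $\R^d$ such that $\widehat u$ is supported in that ball and $u\ge1$ on $\{|x|\le\sqrt d\}$. A dilated square of a function with compactly supported Fourier transform will do. Let $\bar\nu$ be the projection of $\nu$ to $\R^d$. Discarding the modes $\mu\ne0$, we obtain
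\[
E_0(\nu)\ge c\|u*\bar\nu\|_{L^2}^2\ge c\|\nu\|^2.
\]

\textbf{Step 2.} The Fourier transform of $-x_a\partial_{x_b}\Phi_0$ is $\partial_{\eta_a}(\eta_b\widehat\Phi_0)$. So the symbol of $S_0-E_0I$ has norm $|\eta||\nabla_\eta\widehat\Phi_0|$. The symbol of $D_0$ is $(|\eta|^2+|\mu|^2)\widehat\Phi_0$.

We compare the two by the argument behind Glaeser's inequality \cite{Gl}. Put $H=(1+|\eta|^2+|\mu|^2)^{-d-k}$. All $\eta$-derivatives of $\widehat\Phi_0$ decay rapidly. Take a step of length $s\in(0,1]$ in the direction $-\nabla_\eta\widehat\Phi_0$. Taylor's formula and $\widehat\Phi_0\ge0$ give
\[
0\le\widehat\Phi_0-s|\nabla_\eta\widehat\Phi_0|+Cs^2H.
\]
Let $\kappa\in(0,1)$. For $|\eta|\ge\kappa$ take $s=\kappa/|\eta|$. For $|\eta|<\kappa$ use $|\nabla_\eta\widehat\Phi_0|\le CH$. In both cases
\[
|\eta||\nabla_\eta\widehat\Phi_0|\le\kappa^{-1}|\eta|^2\widehat\Phi_0+C\kappa H.
\]
The function $H$ and all its $\eta$-derivatives are integrable, so its inverse Fourier transform is $O((1+|x|)^{-d-1})$. Integrating against $|\widehat\nu|^2$, we get
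\[
|S_0(\nu)-E_0(\nu)I|\le\kappa^{-1}D_0(\nu)+C\kappa\|\nu\|^2.
\]
By Step 1, we can fix $\kappa$ so that the last term is at most $\frac\delta{4d}E_0(\nu)$. Set $\Lambda=\kappa^{-1}$.

\textbf{Step 3.} Adding $V$ changes each of the three forms by at most $C\varepsilon_0\|\nu\|^2$. For small $\varepsilon_0$, (\ref{adm}) therefore holds for $\Phi_0+V$ with the same $\Lambda$.\eop

\subsection{Proof of Lemma \ref{l-g}}

On the torus $(\R/4L\Z)^d\times\T$, solve the linear equation
\[
\partial_su=\Delta u+\dv\big(b(T-s,\cdot)u\big)+1,\qquad u(0)=1,\qquad0\le s\le T.
\]
The solution is continuous, and it is smooth between the jump times. The constant $u_*=(1+\|\dv b\|_\infty)^{-1}\ge c/M$ is a subsolution, so $u\ge u_*$. Integrating the equation gives $\|u(s)\|_{L^1}\le CL^d$.

Let $u^*=\sup u$ and $s_0=c_2M^{-2}$. We use Duhamel's formula over $[s-s_0,s]$, or over $[0,s]$ if $s<s_0$. The heat semigroup satisfies
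\[
\|e^{s_0\Delta}\|_{L^1\to L^\infty}\le Cs_0^{-(d+k)/2},\qquad\|\nabla e^{s\Delta}\|_{L^\infty\to L^\infty}\le Cs^{-1/2}.
\]
Hence
\[
u^*\le1+Cs_0^{-(d+k)/2}L^d+CMs_0^{1/2}u^*+s_0.
\]
For small $c_2$ this gives $u^*\le CM^{d+k}L^d$. The function $g(t,\xi)=\log(u(T-t,\xi)/u_*)$ thus satisfies $0\le g\le C\log M$, and
\[
\partial_tg+\Delta g+|\nabla g|^2+b\cdot\nabla g+\dv b=-1/u\le0.
\]
This proves (\ref{g}).\eop

\subsection{Proof of Lemma \ref{l-loc}}

By (\ref{hyp}), $|v_t(\xi)|\le Cr^{1/4}(1+|x|/r)$. Gronwall's lemma gives (\ref{disp}), and the same bound for $\xi'$.

Let $K=\lfloor\sqrt r/2\rfloor$. For $0\le l\le K$ put
\[
I_l=\{i:\ |x_i(0)|\le r/2+l\sqrt r\},\qquad a_l(t)=\max_{i\in I_l}|\xi_i(t)-\xi_i'(t)|.
\]
By (\ref{disp}), $a_K\le Cr^{1/4}$. Fix $l<K$ and $i\in I_l$.

If $j\notin I_{l+1}$, then (\ref{disp}) shows that $|x_i(t)-x_j(t)|\ge\sqrt r/2$ for large $r$. In either system, the total force exerted on $i$ by such particles is therefore at most $Cr^{1/4}e^{-\sqrt r/2}$.

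The particles $j\in I_{l+1}$ belong to both systems. For them we use the bound
\[
|\nabla\Phi(\xi)-\nabla\Phi(\xi')|\le C\big(e^{-|x|}+e^{-|x'|}\big)|\xi-\xi'|,\qquad\xi,\xi'\in\R^{d+k}.
\]
It follows from Condition \ref{c-reg}, by the mean value theorem if $|\xi-\xi'|\le1$ and directly otherwise. Summing over $j$ and using (\ref{hyp}), we obtain
\[
a_l(t)\le Cr^{1/4}\int_0^t\big(a_{l+1}(s)+e^{-\sqrt r/2}\big)ds.
\]
After $K$ iterations, for large $r$,
\[
a_0(t)\le Cr^{1/4}\frac{(CTr^{1/4})^K}{K!}+e^{CTr^{1/4}}e^{-\sqrt r/2}\le e^{-\sqrt r/4}.
\]
This is (\ref{close}).\eop

\begin{thebibliography}{99}

\bibitem{AKR} S. Albeverio, Yu. Kondratiev, M. R\"ockner, Analysis and geometry on configuration spaces: the Gibbsian case, J. Funct. Anal. 157 (1998).

\bibitem{AC} D. G. Aronson, L. A. Caffarelli, The initial trace of a solution of the porous medium equation, Trans. Amer. Math. Soc. 280 (1983).

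\bibitem{BC} A. R. Barron, T. M. Cover, Minimum complexity density estimation, IEEE Trans. Inform. Theory 37 (1991).

\bibitem{BCP} Ph. B\'enilan, M. G. Crandall, M. Pierre, Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values, Indiana Univ. Math. J. 33 (1984).

\bibitem{BE} M. Burger, A. Esposito, Porous medium equation and cross-diffusion systems as limit of nonlocal interaction, arXiv:2202.05030.

\bibitem{ChD1} G. Chargaziya, A. Daletskii, Stochastic differential equations in a scale of Hilbert spaces 2. Global solutions, arXiv:2107.11875.

\bibitem{ChD2} G. Chargaziya, A. Daletskii, Stochastic dynamics of particle systems on unbounded degree graphs, arXiv:2307.09108.

\bibitem{Dal} A. Daletskii, Stochastic differential equations in a scale of Hilbert spaces, Electron. J. Probab. 23 (2018), arXiv:1706.00794.

\bibitem{DF} A. Daletskii, D. Finkelshtein, Stochastic dynamics on evolving geometric graphs, arXiv:2509.25427.

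\bibitem{DoF} R. L. Dobrushin, J. Fritz, Non-equilibrium dynamics of one-dimensional infinite particle systems with a hard-core interaction, Comm. Math. Phys. 55 (1977).

\bibitem{Fritz} J. Fritz, Gradient dynamics of infinite point systems, Ann. Probab. 15 (1987), 478--514.

\bibitem{FRZ} J. Fritz, S. Roelly, H. Zessin, Stationary states of interacting Brownian motions, Studia Sci. Math. Hungar. 34 (1998).

\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, Ann. Inst. Fourier 13 (1963).

\bibitem{KT} A. N. Kolmogorov, V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, Uspekhi Mat. Nauk 14 (1959).

\bibitem{LLL} O. E. Lanford, J. L. Lebowitz, E. H. Lieb, Time evolution of infinite anharmonic systems, J. Stat. Phys. 16 (1977).

\bibitem{Lang} R. Lang, Unendlich-dimensionale Wienerprozesse mit Wechselwirkung I, II, Z. Wahrsch. Verw. Gebiete 38, 39 (1977).

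\bibitem{LM} P.-L. Lions, S. Mas-Gallic, Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires, C. R. Acad. Sci. Paris S\'er. I 332 (2001).

\bibitem{OT} H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, Probab. Theory Related Fields 177 (2020).

\bibitem{Ruelle} D. Ruelle, Superstable interactions in classical statistical mechanics, Comm. Math. Phys. 18 (1970).

\bibitem{Var} S. R. S. Varadhan, Scaling limits for interacting diffusions, Comm. Math. Phys. 135 (1991).

\end{thebibliography}

\end{document}
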